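\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.1in,right=1.1in,bottom=1in,top=1in,a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\val}{val}

\title{Necessary and sufficient conditions for the Gardner method
for quad-graph equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gardner method is studied for an arbitrary multi-affine quad-graph equation
with a B\"acklund transformation of Riccati type that depends algebraically on a
parameter. It is proved that the method gives conservation laws of unbounded
order in both lattice directions if and only if the equation has no first
integral, the transformation has no algebraic solution, and the parameter cannot
be gauged away. Neither symmetry of the equation nor a special value of the
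parameter is assumed. Under the same conditions the method gives all autonomous
rational and logarithmic conservation laws, up to laws of bounded order. For
transformations attached to the lattice edges, only three-point laws can be
missed. The results are illustrated by an asymmetric equation and by the ABS
equations.
\end{abstract}

\section{Introduction}

The idea of obtaining infinitely many conservation laws by expanding a single one
in a parameter comes from the work of Miura, Gardner and Kruskal on the KdV
equation \cite{MGK}. For partial difference equations, conservation laws were at
first computed one at a time by the direct method \cite{Hy}. This gave the
three-point and five-point laws \cite{RH} of the equations in the ABS
classification \cite{ABS}.

Rasin and Schiff carried the Gardner method over to the discrete KdV equation
\cite{RS}. Rasin extended it to all the ABS equations and to one asymmetric
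equation \cite{Ra}. In each case the B\"acklund transformation (BT) is expanded
around a value of its parameter at which it becomes a lattice shift. For the
asymmetric equation this gave a hierarchy in the horizontal direction only. The
conditions under which an equation and its BT admit the method were left in
\cite{Ra} as an open problem.

Hierarchies for the ABS equations have since been derived from recursion
operators \cite{MWX}, from master symmetries \cite{Xe} and from Lax pairs
\cite{ZCS}. Grant and Hydon introduced characteristics for difference
conservation laws, and used them to give a direct proof that the Gardner laws of
discrete KdV are distinct \cite{GH}. The most general construction is the formal
diagonalisation of Habibullin and Yangubaeva \cite{HY} and of Mikhailov
\cite{Mi}. It starts from a Lax pair which already has a singular point of a
suitable form, and the nontriviality of its output has to be examined separately.

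Some condition on the BT is needed, since many discrete Lax pairs are weak or
fake \cite{HV,BH}. For differential-difference equations, Igonin has recently
given gauge invariants that detect a non-removable parameter \cite{Ig}. We know
of no earlier result which derives infinitely many independent conservation laws
of a general quad-graph equation from properties of this kind.

The purpose of this article is to solve the problem of \cite{Ra} for all
multi-affine quad-graph equations and all BTs of Riccati type, that is, for all
$2\times2$ Lax pairs with a parameter on an algebraic curve.
Theorem~\ref{t1} gives necessary and sufficient conditions for the method to work
in both lattice directions. The existence of suitable expansion points is part of
the conclusion. Theorem~\ref{t2} shows that, under these conditions, the method
finds every conservation law up to laws of bounded order.

\section{The Gardner method}

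We first formulate the method in general and then work out an example. Consider
\begin{equation}
Q(u_{0,0},u_{1,0},u_{0,1},u_{1,1})=0,\label{eq}
\end{equation}
where $Q$ is an irreducible polynomial over $\C$ of degree one in each argument.
Each corner value is then a rational function of the other three, and depends on
all of them. As in \cite{MWX}, we work in the field
\[
K=\C(u_{k,0},\,u_{0,l}:\ k,l\in\Z)
\]
of rational functions of a generic solution. The shifts $S=S_k$ and $T=S_l$ are
commuting automorphisms of $K$. The derivatives
$Q_{ij}=\partial Q/\partial u_{i,j}$ are nonzero elements of $K$. A \emph{first
integral} is a nonconstant element of $K$ fixed by $S$ or by $T$.

For $n\neq0$ put $\partial_n=\partial/\partial u_{n,0}$ and
$\partial'_n=\partial/\partial u_{0,n}$. A function \emph{lives} on a set of
lattice points if it can be expressed through the values of $u$ there. A series
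lives on a set if all its coefficients do. For $N\ge0$, a function lives on the
half-plane $k\le N$ exactly when it is annihilated by all $\partial_n$ with
$n>N$. The values of $u$ on a monotone lattice path are independent, and they
determine rationally all values in the rectangle spanned by the path.

A \emph{conservation law} is a pair of functions $F,G$ such that
\begin{equation}
(S-1)F+(T-1)G=0.\label{cl}
\end{equation}
We require that $F$ and $G$ depend on finitely many generators of $K$ and have
their partial derivatives in $K$. Thus they are autonomous and may contain
logarithms. Additive constants are ignored everywhere. Laws are taken modulo the
trivial ones, $F=(T-1)H$, $G=-(S-1)H$. A \emph{three-point law} has the form
$F(u_{0,0},u_{0,1})$, $G(u_{0,0},u_{1,0})$.

Let the parameter $\theta$ range over a compact Riemann surface $\Gamma$, and let
$K(\Gamma)$ be the fraction field of $K\otimes\C(\Gamma)$. We may always replace
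$\Gamma$ by a finite branched cover. By a BT we mean a system
\begin{equation}
Sv=L(v),\qquad Tv=M(v),\qquad\text{where}\quad S(M)\circ L=T(L)\circ M,\label{bt}
\end{equation}
and $L,M$ are M\"obius transformations over $K(\Gamma)$. The same letters denote
their matrices. The coefficients may contain any finite number of the $u_{k,l}$,
and $v$ need not satisfy a quad-graph equation. If $L$ contains only
$u_{0,0},u_{1,0}$ and $M$ only $u_{0,0},u_{0,1}$, we speak of an \emph{edge BT}.
The BTs which come from a consistent cube of multi-affine equations are of this
kind.

Let $\e$ be a local coordinate at a point of $\Gamma$. A \emph{formal solution}
is a Laurent series $v\in K((\e))$ that satisfies (\ref{bt}). We also allow
$v=\infty$, which a constant M\"obius change of $v$ makes finite. Put
\[
\mu=L'(v),\qquad \nu=M'(v),\qquad s=\val\mu,\qquad t=\val\nu,
\]
where $\val$ is the lowest exponent of $\e$. The chain rule gives
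$S(\nu)\mu=T(\mu)\nu$. Hence
\begin{equation}
F=\ln\nu,\qquad G=-\ln\mu\label{icl}
\end{equation}
satisfy (\ref{cl}). This is a form of the initial conservation law of
\cite{Ra,ZCS} that is available for every BT. We drop the multiples of $\ln\e$
and call the coefficients of $\e^0,\e^1,\dots$ in (\ref{icl}) the \emph{Gardner
laws} of $v$. A M\"obius change $v\mapsto g(v)$ over $K((\e))$ multiplies $\mu$
and $\nu$ by $S(h)/h$ and $T(h)/h$, where $h=g'(v)$. So it changes neither the
Gardner laws nor $s$ and $t$.

As an example take the asymmetric equation of \cite{NRGO},
\begin{equation}
\alpha u_{0,0}u_{1,0}-\beta(u_{0,0}u_{0,1}+u_{1,0}u_{1,1})=0,
\qquad\alpha\beta\ne0.\label{as}
\end{equation}
Its BT \cite{Ra} is
\[
L(v)=\frac{u_{0,0}(\theta v-\alpha u_{1,0})}{\alpha v-\theta u_{1,0}},\qquad
M(v)=\frac{u_{0,0}(\theta v-\beta u_{0,1})}{\beta v},
\]
so that
\[
\mu=\frac{(\alpha^2-\theta^2)u_{0,0}u_{1,0}}{(\alpha v-\theta u_{1,0})^2},
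\qquad \nu=\frac{u_{0,0}u_{0,1}}{v^2}.
\]
The horizontal hierarchy of \cite{Ra} comes from $\theta=\alpha+\e$. It was
observed there that $\theta=\beta$ does not appear to give a vertical one. The
right point is $\theta=\infty$. Put
\[
\e=\frac1\theta,\qquad \zeta=\beta^2\e^2,\qquad
a=\frac{u_{0,2}}{u_{0,0}},\qquad b=\frac{\alpha u_{0,1}}{\beta u_{1,0}}.
\]
By iteration, the equation $Tv=M(v)$ has the two solutions
\begin{equation}
w=\e\beta u_{0,1}f,\qquad w'=\frac{u_{0,-1}}{\beta\e}+O(\e),
\qquad\text{where}\quad f=\frac1{1-\zeta a\,Tf}=1+\zeta a+\cdots.\label{ww}
\end{equation}
Since $t=-2$ for $w$, Lemma~\ref{l2} below shows that they also solve $Sv=L(v)$.
Up to a factor $-2$ and a trivial law, (\ref{icl}) for $w$ becomes
\begin{equation}
F=\ln f,\qquad G=-\ln(1-\zeta bf).\label{vert}
\end{equation}
The coefficients of $\zeta$ and $\zeta^2$ are
\[
F_1=a,\quad G_1=b,\qquad F_2=\tfrac12a^2+a\,Ta,\quad G_2=\tfrac12b^2+ab.
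\]
The $F_n$ are the familiar densities of the Volterra lattice. The next section
shows that a vertical expansion point had to exist.

\section{The Gardner method for a general equation on the quad-graph}

To compare conservation laws we need their characteristics. The idea is taken
from \cite{GH}, and we derive the version that we use. Put $\sigma=ST$ and
\[
z_{2n}=u_{n,n},\qquad z_{2n+1}=u_{n+1,n}.
\]
These staircase variables are independent generators of $K$, and
$\sigma z_j=z_{j+2}$. For a conservation law put $\rho=SF-G$. By (\ref{cl}),
\begin{equation}
(S-1)\rho=-(\sigma-1)G,\qquad (T-1)\rho=(\sigma-1)F.\label{rho}
\end{equation}
Define $E_j\in K$ and the \emph{characteristic} $p$ by
\[
\omega=\sum_{n\in\Z}\sigma^nd\rho=\sum_jE_j\,dz_j,\qquad p=E_1/Q_{10}.
\]
Each $E_j$ is a finite sum, and $E_{j+2}=\sigma E_j$. By (\ref{rho}),
$S^{-1}\omega=\omega$. We write both sides on the mirror staircase
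$u_{n,n},u_{n,n+1}$, using $dQ=0$:
\begin{align*}
S^{-1}\omega&=\sum_n\sigma^n\big[S^{-1}(E_1)\,du_{0,0}+T(E_0)\,du_{0,1}\big],\\
\omega&=\sum_n\sigma^n\big[(E_0-Q_{00}p-\sigma^{-1}(Q_{11}p))\,du_{0,0}
-Q_{01}p\,du_{0,1}\big].
\end{align*}
Comparison gives
\begin{gather}
E_1=Q_{10}p,\qquad E_0=-T^{-1}(Q_{01}p),\label{E}\\
Q_{00}p+S^{-1}(Q_{10}p)+T^{-1}(Q_{01}p)+S^{-1}T^{-1}(Q_{11}p)=0.\label{adj}
\end{gather}
Interchanging $k,l$ and $F,G$ replaces $\rho$ by $-\rho$. The coefficient of
$du_{0,1}$ shows that it leaves $p$ unchanged.

A law is trivial if and only if $p=0$. Indeed, a trivial law has
$\rho=(\sigma-1)H$, so $\omega=0$. Conversely, $d\rho$ equals
$E_0dz_0+E_1dz_1$ modulo the image of $\sigma-1$. So $p=0$ gives
$d\rho=(\sigma-1)\eta$ for a rational one-form $\eta$. The operator $\sigma-1$ is
injective on forms of positive degree. Hence $\eta$ is closed, $\eta=dH$, and
(\ref{rho}) gives $F=(T-1)H$, $G=-(S-1)H$.

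The \emph{horizontal order} of a law is the least $N\ge1$ such that $p$ lives on
$k\le N$. The \emph{vertical order} is defined in the same way with $l\le N$. The
\emph{order} is the larger of the two.

A BT can be degenerate in two ways. It has an \emph{algebraic solution} if there
is a binary form $q$ of positive degree over $K(\Gamma)$ such that $S(q)\circ L$
and $T(q)\circ M$ are proportional to $q$. Triangular Lax pairs are an example.
Passing to a cover does not affect this property, since one can multiply the
conjugates of $q$. The parameter is \emph{removable} if, on some cover, a
M\"obius change of $v$ over $K(\Gamma)$ makes $L$ and $M$ independent of
$\theta$. We call the BT \emph{essential} if it has no algebraic solution and its
parameter is not removable.

\begin{theorem}\label{t1}
For any equation (\ref{eq}) and any BT (\ref{bt}) the following are equivalent.
\begin{itemize}
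\item[(a)] The equation has no first integral and the BT is essential.
\item[(b)] There is a formal solution whose Gardner laws have unbounded
horizontal order, and one whose Gardner laws have unbounded vertical order.
\end{itemize}
If the equation has no first integral and the BT is not essential, then the
Gardner laws of each formal solution span a finite-dimensional space.
\end{theorem}

In particular, for an equation without first integrals, one infinite Gardner
hierarchy forces hierarchies in both directions.

We begin the proof by describing formal solutions. Call $v$ \emph{unbounded to
the right} if $\partial_nv\ne0$ for infinitely many $n>0$. The other three
directions are defined similarly. If $v$ is unbounded in no direction, it lives
on a finite square and we call it \emph{bounded}. Our assumptions are invariant
under reflections of the lattice and under $k\leftrightarrow l$, so it is enough
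to prove each statement for one direction.

\begin{lemma}\label{l1}
If a formal solution is unbounded to the right, then $s<0$, $t=0$, and for large
$n$ the series $\partial_nv$ are nonzero with strictly increasing valuations.
Likewise, unboundedness to the left, upwards or downwards implies $s>0=t$,
$t<0=s$ or $t>0=s$, respectively. For an edge BT, $v$ is unbounded to the right
as soon as $\partial_nv\neq0$ for one $n\ge1$, and ``large $n$'' means $n\ge1$.
\end{lemma}

\begin{proof}
For $n\ge2$ we have $\partial_nS=S\partial_{n-1}$, because $\partial_n$
annihilates the column $k=1$. Choose $n_0\ge2$ so that $L$ and $M$ are free of
$u_{n,0}$ for $n\ge n_0$. For an edge BT take $n_0=2$. Differentiating $Sv=L(v)$
gives
\begin{equation}
S(\partial_{n-1}v)=\mu\,\partial_nv,\qquad n\ge n_0.\label{rec}
\end{equation}
So the series $\partial_nv$ with $n\ge n_0-1$ are either all zero or all nonzero.
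In the second case $\val\partial_nv=\val\partial_{n-1}v-s$. Each coefficient of
$v$ contains finitely many variables, so these valuations tend to $+\infty$. Thus
$s<0$. Differentiating $Tv=M(v)$ gives
\[
\nu\,\partial_nv=\sum_{m\ge n}(\partial_nu_{m,1})\,T(\partial_mv),\qquad n\ge n_0.
\]
Since $\partial_nu_{n,1}\ne0$, the term $m=n$ has strictly the lowest valuation.
Therefore $t=0$.
\end{proof}

It follows that a formal solution is unbounded in at most one direction.

\begin{lemma}\label{l2}
Let $v$ solve $Sv=L(v)$ with $s\ne0$. Then this equation has exactly one other
solution $v'\in K((\e))\cup\{\infty\}$. Both $v$ and $v'$ solve $Tv=M(v)$. The
numbers $s,t$ and the Gardner laws of $v'$ are the negatives of those of $v$.
\end{lemma}

\begin{proof}
In a coordinate $y$ in which $v=\infty$, the equation is $Sy=\mu^{-1}y+r$. One of
the maps $y\mapsto S^{-1}(\mu^{-1}y+r)$ and $y\mapsto\mu(Sy-r)$ is an $\e$-adic
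contraction. So there is exactly one finite solution, and its multiplier has
valuation $-s$. By the compatibility condition, the map $y\mapsto M^{-1}(Ty)$
permutes the solutions of the first equation and preserves the valuation of the
multiplier. Hence it fixes both $v$ and $v'$.

A M\"obius transformation $g$ satisfies
$g'(x)g'(y)=(g(x)-g(y))^2/(x-y)^2$. Therefore
\begin{equation}
\mu(v)\mu(v')=\frac{S(v-v')^2}{(v-v')^2},\qquad
\nu(v)\nu(v')=\frac{T(v-v')^2}{(v-v')^2},\label{mob}
\end{equation}
which proves the last statement.
\end{proof}

We call $v,v'$ a \emph{horizontal pair} if $v$ is unbounded to the right and $v'$
to the left. Vertical pairs are defined similarly. By Lemmas \ref{l1} and
\ref{l2} we have the following alternative.
\begin{itemize}
\item[$(*)$] A formal solution either belongs to a horizontal or vertical pair,
or has, up to sign, the same Gardner laws as a bounded formal solution.
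\end{itemize}
In the second case all coefficients of $\rho$ live on one finite square, so the
orders of the laws are bounded. The next lemma describes this case.

\begin{lemma}\label{l3}
A formal solution that is algebraic over $K(\Gamma)$ is bounded. Conversely, let
$v$ be a bounded formal solution. Then either $v\in K(\Gamma')$ for a finite
cover $\Gamma'$, or a M\"obius change over $K(\Gamma)$ makes $L=M=\mathrm{id}$.
In both cases the BT has an algebraic solution.
\end{lemma}

\begin{proof}
The minimal polynomial of an algebraic $v$ contains finitely many variables, and
the derivatives of $v$ with respect to all the others vanish.

Now let $v$ contain only the $z_j$ with $|j|\le c$. For $n>c$ the series
$\sigma^nv$ contains none of these variables. By (\ref{bt}), $v=B(\sigma^nv)$ for
a M\"obius transformation $B$ over $K(\Gamma)$. In this identity give complex
values to the $z_j$ with $|j|>c$. Only countably many nonzero polynomials have to
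remain nonzero for the result to make sense, so this can be done. We obtain
$v=A(\gamma)$, where $A$ is a M\"obius transformation over $K(\Gamma)$ and
$\gamma\in\C((\e))$.

If $\gamma$ is algebraic over $\C(\Gamma)$, we are in the first case, and the
minimal polynomial of $v$ over $K(\Gamma)$ serves as $q$. Otherwise $\gamma$ is
transcendental over $K(\Gamma)$, because $K$ and $\C((\e))$ are linearly disjoint
over $\C$. But $\gamma$ is a fixed point of $S(A)^{-1}LA$ and of $T(A)^{-1}MA$.
So both are the identity.
\end{proof}

For a pair, the orders of the Gardner laws can be read off from one formula.

\begin{lemma}\label{l4}
The Gardner laws of a horizontal pair have bounded vertical order, and every
sufficiently large integer occurs as the horizontal order of one of them. For an
edge BT the vertical order is $1$, and every horizontal order $N\ge2$ occurs.
\end{lemma}

\begin{proof}
The generating density $\rho(v)=\ln(S(\nu)\mu)$ is the logarithm of the
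derivative of $S(M)\circ L$ at $v$. By Lemma~\ref{l1} there is $c\ge0$ such that
$v$ contains only $z_j$ with $j\ge-c$, $v'$ contains only $z_j$ with $j\le c$,
and $S(M)\circ L$ contains only $z_{-c},\dots,z_{c+2}$.

Let $j<-c$. In the sum $E_j=\sum_n\partial(\sigma^n\rho(v))/\partial z_j$ the
terms with $n\ge0$ vanish. In the other terms substitute
\[
\rho(v)=-\rho(v')+2(\sigma-1)\ln(v-v'),
\]
which follows from (\ref{mob}). The sum is finite at each order in $\e$, and its
second part telescopes. We get
\begin{equation}
E_j=R_j-\frac{2}{v-v'}\,\frac{\partial v'}{\partial z_j},\qquad
R_j=-\sum_{n<0}\frac{\partial(\sigma^n\rho(v'))}{\partial z_j}.\label{Ej}
\end{equation}
Here $R_j$, $v'$ and $\partial v'/\partial z_j$ contain only $z_i$ with $i\le c$.
Hence
\begin{equation}
\partial_nE_j=\frac{2}{(v-v')^2}\,\frac{\partial v'}{\partial z_j}\,\partial_nv,
\qquad n>c.\label{hess}
\end{equation}

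Since $v'$ is unbounded, we can fix $j<-c$ with $\partial v'/\partial z_j\ne0$.
By Lemma~\ref{l1}, for large $n$ the valuations $i(n)$ of the series
(\ref{hess}) are finite and strictly increasing. So the coefficient of
$\e^{i(n)}$ in $E_j$ depends on $u_{n,0}$ and on no $u_{m,0}$ with $m>n$. By
(\ref{E}), $E_j$ is a fixed shift $S^aT^b$ of $Q_{10}p$ or of $-Q_{01}p$.
Therefore, for large $n$, the Gardner law at $\e^{i(n)}$ has horizontal order
$n-a$. The right side of (\ref{Ej}) is bounded upwards, so the vertical orders
are bounded.

For an edge BT, Lemma~\ref{l1} shows that $v$ contains only $u_{k,0}$ with
$k\ge0$, and $v'$ only $u_{k,0}$ with $k\le0$. So we can take $c=0$. We can also
take $j=-1$. Indeed, in
\[
\frac{\partial v'}{\partial z_{-1}}
=\sum_{m\ge1}\frac{\partial u_{-m,0}}{\partial z_{-1}}\,\partial_{-m}v'
\]
the first term is nonzero, because $z_{-2},z_{-1},z_0,u_{-1,0}$ are the corners
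of one square. It has strictly the lowest valuation. Now
$E_{-1}=\sigma^{-1}(Q_{10}p)$ lives on $l\le0$, so the vertical order is $1$. For
each $n\ge1$, the law with index
\begin{equation}
i(n)=\val\partial_nv+\val\partial_{-1}v'-2\val(v-v')\label{index}
\end{equation}
has horizontal order $n+1$.
\end{proof}

By $(*)$ and Lemma~\ref{l4}, condition (b) says exactly that there is a
horizontal pair and a vertical pair.

\begin{proof}[Proof that (b) implies (a)]
We first show that a single pair $v,v'$, say a horizontal one, makes the BT
essential. If $L$ is independent of $\theta$, choose the coordinate so that
$v_0=v|_{\e=0}$ is finite. Then $L(v_0)=Sv_0$ is finite and
$\mu=L'(v_0)+O(\e)$, so $s=0$. Since our pair has $s\ne0$, the parameter is not
removable.

Suppose that $q$ defines an algebraic solution. In a coordinate $y$ in which
$v=0$ and $v'=\infty$, the first equation is $Sy=\tilde\mu y$ with
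$\val\tilde\mu=s$. Writing $q=\sum q_iy^i$, we have
$S(q_i)\tilde\mu^i=\kappa q_i$ for some $\kappa$. So $is=\val\kappa$ whenever
$q_i\ne0$, and $q$ is a monomial. Then $v$ or $v'$ is a zero of the form $q$, and
is bounded by Lemma~\ref{l3}. This is a contradiction.

Next suppose that $TJ=J$ for a nonconstant $J\in K$. If $j\ge1$ were the largest
index with $\partial'_jJ\ne0$, then $\partial'_{j+1}TJ=T\partial'_jJ\neq0$, which
is impossible. Negative indices are excluded in the same way. So after a shift
$J=J(u_{0,0},\dots,u_{n,0})$, with both end variables present.

Let $v$ belong to the horizontal pair, and let $w$ be the member of the vertical
pair that is unbounded upwards. Choose $c\geq0$ so that $v$ lives on $|l|\le c$,
$w$ lives on $l\ge-c$, and the series $\partial'_jw$ with $j>c$ are nonzero and
have distinct valuations. Put $m=c+n+2$. There is a nonzero derivation
\[
\xi=\sum_{j=c+1}^{m-1}a_j\partial'_j,\qquad a_j\in K,
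\]
that annihilates $u_{0,m},\dots,u_{n-1,m}$, since these are $n$ linear conditions
on $n+1$ unknowns. It annihilates the row $l=0$, and hence all the functions
$S^iT^mJ=S^iJ$. By recursion in both directions it annihilates the whole row
$l=m$. It also annihilates $u_{0,j}$ for $j\ge m$, and therefore everything that
lives on $l\ge m$. Thus
\[
\xi v=0,\qquad \xi(T^{m+c}v)=0,\qquad \xi(T^{m+c}w)=0.
\]

By (\ref{bt}) there is one M\"obius transformation $B$ over $K(\Gamma)$ with
$T^{m+c}v=B(v)$ and $T^{m+c}w=B(w)$. Let $\xi B$ be the rational function
obtained by differentiating $B$ through its coefficients. The first relation
gives $(\xi B)(v)=0$. By Lemma~\ref{l3}, $v$ is transcendental over $K(\Gamma)$,
so $\xi B=0$. The second relation now gives $\xi w=0$. This is impossible,
because the nonzero terms of $\xi w$ have distinct valuations. Integrals with
$SJ=J$ are excluded symmetrically.
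\end{proof}

For the rest of the proof we assume that the equation has no first integral. Then
no nonconstant $f\in K$ is fixed by a shift $S^aT^b\ne1$. If $ab\ne0$, the reason
is that $f$ and its image under a high power of the shift depend on disjoint
parts of one monotone path. If $b=0$ and $a>0$, the symmetric functions of
$f,Sf,\dots,S^{a-1}f$ are fixed by $S$, so they and $f$ are constant. The case
$a=0$ is the same.

Regard $\Gamma$ as a curve over $K$. Its closed points are the \emph{ordinary}
points, which come from the Riemann surface, and the \emph{movable} ones, whose
position depends on $u$. The shifts fix the ordinary points and \emph{act freely
on the movable ones}. Indeed, let a movable point $x$ be fixed by a nontrivial
shift, and let $\varphi\in\C(\Gamma)$ be nonconstant. The minimal polynomial of
$\varphi(x)$ over $K$ is invariant under that shift, so $\varphi(x)\in\C$. But
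the zeros of $\varphi-\varphi(x)$ are then ordinary points.

\begin{proof}[Proof that (a) implies (b)]
It suffices to find a formal solution with $t\ne0$. By Lemma~\ref{l3}, neither it
nor its partner from Lemma~\ref{l2} is bounded. By Lemma~\ref{l1} they then form
a vertical pair, and a horizontal pair is obtained symmetrically. We assume that
there is no such solution and show that the parameter is removable.

Let $\mathbb F$ be the algebraic closure of $\C(\Gamma)$, and let
$\mathcal K=\mathbb F(u_{k,0},u_{0,l})$ be the union of the fields $K(\Gamma')$
over all covers. An element of $\mathcal K$ fixed by $T$ becomes a constant at
almost every value of the parameter, so it lies in $\mathbb F$. On
$\mathfrak g=\mathfrak{sl}_2(\mathcal K)$ define the commuting semilinear
operators
\[
\hat SX=L^{-1}S(X)L,\qquad \hat TX=M^{-1}T(X)M.
\]

\emph{Step 1: $\mathfrak g$ has no proper nonzero $\hat T$-invariant subspace.}
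Otherwise it has an invariant line, since we can take orthogonal complements for
the form $\operatorname{tr}XY$. On such a line $\hat TX=\chi X$, and the line
determines the class of $\chi$ modulo factors $T(h)/h$. Lines of different
classes are linearly independent, so there are at most three classes. The
operator $\hat S$ permutes them, and $\hat S^6$ preserves each one.

Fix such a $\chi$. The space $V=\{X:\hat TX=\chi X\}$ has dimension at most three
over $\mathbb F$, and $\hat S^6V=hV$ for some $h\in\mathcal K$. The
$\mathbb F$-linear operator $h^{-1}\hat S^6$ has an eigenvector in $V$. The line
through this vector has a finite orbit under $\hat S$ and $\hat T$. Each line in
$\mathfrak g$ defines the binary quadratic form that vanishes on its
eigenvectors. The product of these forms over the orbit gives an algebraic
solution, contrary to (a).

As a consequence, a $\mathcal K$-linear operator on $\mathfrak g$ that commutes
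with $\hat T$ is multiplication by an element of $\mathbb F$. Indeed, its
characteristic polynomial is fixed by $T$, so it has an eigenvalue in
$\mathbb F$, and the eigenspace is invariant.

\emph{Step 2: $\mathfrak{sl}_2(K(\Gamma))$ contains a nonzero $\hat T$-invariant
subspace of finite dimension over $K$.} For a closed point $x$, let $\Lambda^0_x$
be the lattice of traceless matrices over the completed local ring at $x$. We
construct lattices $\Lambda_x$, equal to $\Lambda^0_x$ for all but finitely many
$x$, such that $\hat T\Lambda_x=\Lambda_{Tx}$. Note that
$\hat S\Lambda_x^0=\Lambda^0_{Sx}$ and $\hat T\Lambda_x^0=\Lambda^0_{Tx}$ with
finitely many exceptions.

Let $x$ be an exceptional ordinary point. We use the following facts
\cite[I.6.4 and II.1]{Se}. The homothety classes of $K[[\e]]$-lattices in
$K((\e))^2$ are the vertices of a tree, whose ends are the lines in $K((\e))^2$.
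An automorphism of a tree that stabilises no vertex and no edge translates a
doubly infinite path.

Apply this to $\psi\mapsto M^{-1}T\psi$. If it translates a path, the two ends
are solutions of $Tv=M(v)$. In a basis along them $M$ is diagonal, and the length
of the translation is $|t|$. By Lemma~\ref{l2} we get a formal solution with
$t\ne0$, which we have excluded. So a vertex or an edge is stabilised. We take
for $\Lambda_x$ the traceless matrices that preserve the corresponding one or two
lattices.

Now let $x$ be movable. For $(a,b)\in\Z^2$ consider the lattice
$\hat S^{-a}\hat T^{-b}\Lambda^0_{S^aT^bx}$ at $x$. The orbit of $x$ is free, so
this lattice is the same at the two ends of all but finitely many edges of
$\Z^2$. The complement of a large square in $\Z^2$ is connected. Hence the
lattice takes a single value outside a finite set, and we call this value
$\Lambda_x$. The definition is compatible with $\hat S$ and $\hat T$. It changes
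$\Lambda^0$ on finitely many orbits, and at finitely many points of each. A
related way of removing singularities of birational group actions is used in
\cite{CC}.

Fix an ordinary point $x_0$ with local coordinate $\e$. Consider the matrices
that lie in $\e^{-n}\Lambda_{x_0}$ and in $\Lambda_x$ for all $x\ne x_0$. They
form a $\hat T$-invariant space over $K$. By the Riemann--Roch theorem it is
finite-dimensional, and it is nonzero for large $n$.

\emph{Step 3: removal of the parameter.} Let $W$ be a minimal nonzero subspace as
in Step 2. By Step 1 it spans $\mathfrak g$ over $\mathcal K$. Evaluate the
elements of $W$ at a generic ordinary point $\theta_0$. The kernel of this
evaluation is a proper $\hat T$-invariant subspace of $W$, so it is zero. Hence
$\dim_KW=3$, and the evaluation extends to a $\mathcal K$-linear automorphism
$\Phi$ of $\mathfrak g$. It satisfies $\Phi\hat T=\hat T_0\Phi$, where $\hat T_0$
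is built from $M_0=M(\theta_0)$.

The forms $\operatorname{tr}XY$ and $\operatorname{tr}(\Phi X\,\Phi Y)$ are both
$\hat T$-invariant. By Step 1 they differ by a factor in $\mathbb F$. After
rescaling by an element of $\mathbb F$, the map $\Phi$ therefore lies in
$SO(\mathfrak g)=PGL_2(\mathcal K)$. So $\Phi X=gXg^{-1}$, and
$T(g)Mg^{-1}=M_0$ up to a scalar. We change $v$ by $g$, so that $M=M_0$.

Let $L_1$ be the value of the new $L$ at a generic value of the parameter. Both
$L$ and $L_1$ satisfy $S(M_0)L=T(L)M_0$ up to scalars. Hence conjugation by
$L_1^{-1}L$ commutes with $\hat T_0$. By Step 1 it is a scalar operator on
$\mathfrak g$, and so it is the identity. Thus $L=L_1$ as M\"obius
transformations. The parameter is removable, contrary to (a).
\end{proof}

\begin{proof}[Proof of the last statement of Theorem~\ref{t1}]
We saw that a pair makes the BT essential. So, by $(*)$, it is enough to consider
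a bounded formal solution. By Lemma~\ref{l3}, either its laws are trivial, or
their characteristics are the coefficients of a function $p\in K(\Gamma')$ that
satisfies (\ref{adj}).

Suppose that $p$ has a movable pole $x$. Among its poles of the form $S^aT^bx$,
take one with maximal $a+b$. Only the first term of (\ref{adj}) is singular
there, which is impossible. So all poles of $p$ are ordinary. Then $p$ is a
finite sum $\sum p_i\varphi_i$ with $p_i\in K$ and $\varphi_i\in\C(\Gamma')$. All
its coefficients lie in the complex span of the $p_i$.
\end{proof}

\section{Completeness of the Gardner method for equations on the quad-graph}

We now show that, in high orders, there are no conservation laws other than those
already found.

\begin{theorem}\label{t2}
Suppose that the equivalent conditions of Theorem~\ref{t1} hold. Then there is
$N_0\ge1$ with the following property. For each $N>N_0$ one can choose a Gardner
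law of horizontal order $N$ and vertical order at most $N_0$, and another with
the two directions interchanged. The chosen laws form a basis of the space of all
conservation laws modulo those of order at most $N_0$.

For an edge BT one can take $N_0=1$. Every conservation law is then a linear
combination of Gardner laws and a three-point law.
\end{theorem}

\begin{proof}
The laws can be chosen by Lemma~\ref{l4}, with $N_0=1$ for an edge BT. They are
independent modulo laws of order at most $N_0$. To see this, apply $\partial_N$
and $\partial'_N$ to a linear combination of their characteristics, where $N$ is
the largest order that occurs.

Let $p$ be the characteristic of any law of horizontal order at most $N$, where
$N\ge2$. Apply $T$ and then $\partial_N$ to (\ref{adj}). The two terms that
contain $S^{-1}$ live on $k\le N-1$ and drop out. What remains is
\[
T(Q_{00})\,(\partial_Nu_{N,1})\,T(\partial_Np)+Q_{01}\,\partial_Np=0.
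\]
This is the usual equation for a leading coefficient in the symmetry approach
(compare \cite{MWX}). The ratio of two nonzero solutions is fixed by $T$, so it
is constant. The same argument applies to $\partial'_Np$. Given a law of order
$N>N_0$, we can therefore subtract constant multiples of the two chosen laws of
order $N$ so that $\partial_Np=\partial'_Np=0$. This lowers the order, and
induction proves that the chosen laws span.

It remains to describe the laws of order at most $N$. For these $p$ lives on the
quadrant $k,l\le N$. By (\ref{E}), $E_1$ contains only $z_j$ with $j\le2N$, and
$E_0$ only $z_j$ with $j\le2N-1$. Since
$\partial E_i/\partial z_j=\partial E_j/\partial z_i$, we get
\[
\partial E_i/\partial z_j=0\qquad\text{for}\quad|i-j|\ge2N.
\]
Adding a trivial law changes $\rho$ by $(\sigma-1)H$. So we may assume that
\[
\rho=\rho_0(z_0,\dots,z_d)+\rho_1(z_1,\dots,z_{d+1})
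\]
for some $d$. For $i=0,1$ we have
$\partial^2\rho_i/\partial z_i\partial z_{i+d}=\partial E_i/\partial z_{i+d}$. If
$d\ge2N$, this vanishes. Each $\rho_i$ then splits into two functions of $d$
consecutive variables, and $d$ can be lowered by one. Thus a law of order at most
$N$ has a density $\rho(z_0,\dots,z_{2N})$.

Let $N=1$. By (\ref{rho}), $(\sigma-1)G$ contains only $z_0,\dots,z_3$, so
$G=G(u_{0,0},u_{1,0})$. The same argument on the mirror staircase gives
$F=F(u_{0,0},u_{0,1})$.
\end{proof}

For an edge BT, condition (b) is easy to check. Suppose that $Sv=L(v)$ has series
solutions $v,v'$ with $\partial_1v\ne0$ and $\partial_{-1}v'\ne0$. The recurrence
(\ref{rec}) and its mirror image use only this equation. They give $s<0$ for $v$
and $s>0$ for $v'$. By Lemmas \ref{l1} and \ref{l2}, $v,v'$ is then a horizontal
pair. Vertical pairs are recognised in the same way.

Consider an ABS equation with generic lattice parameters $\alpha,\beta$, together
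with its natural BT, in the form listed in \cite{Ra}. The curve $\Gamma$ is
elliptic for $\mathbf{Q4}$ and rational for the others. For $\theta=\alpha+\e$,
the first equation of the BT is, up to a constant factor,
\begin{equation}
(u_{0,0}-Sv)(u_{1,0}-v)=O(\e).\label{fact}
\end{equation}
Dividing by one factor or the other and iterating gives two solutions,
\[
v=u_{1,0}+O(\e),\qquad v'=u_{-1,0}+O(\e).
\]
They form a horizontal pair. In the same way $\theta=\beta+\e$ gives a vertical
pair. So the ABS equations satisfy the conditions of both theorems.

For the asymmetric equation (\ref{as}), the first equation of the BT again has
the form (\ref{fact}), and (\ref{ww}) is a vertical pair. Here $s=-1$ for $v$ and
$t=-2$ for $w$. By (\ref{index}), the law at $\e^i$ in the hierarchy of \cite{Ra}
has horizontal order $i+2$ for every $i\ge0$. Likewise, the law at $\zeta^n$ in
(\ref{vert}) has vertical order $n+1$ for every $n\ge1$. These two sequences
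together form a basis of the conservation laws of (\ref{as}) modulo three-point
laws.

\section{Concluding remarks}

We have determined when the Gardner method works for a multi-affine quad-graph
equation with a BT of Riccati type. There are exactly three obstacles to
hierarchies in both directions: a first integral, an algebraic solution of the
BT, and a removable parameter. When they are absent, an expansion point exists
for each direction. Such points are found among the finitely many values of
$\theta$ at which $L$ or $M$ degenerates. The BT need not reduce to a lattice
shift there, as the point $\theta=\infty$ for (\ref{as}) shows.

We have also shown that the method is complete. The autonomous rational or
logarithmic laws obtained from a master symmetry, a recursion operator or another
Lax pair are therefore combinations of Gardner laws, up to laws of bounded order.

Our results concern autonomous conservation laws and $2\times2$ Lax pairs. The
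following questions are not treated here:
\begin{itemize}
\item whether the conditions of Theorem~\ref{t1} also force infinitely many
symmetries;
\item the corresponding criterion for Lax pairs of larger size;
\item the explicit list of all equations that admit an essential BT.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABS} V.~E. Adler, A.~I. Bobenko and Yu.~B. Suris, Classification of
integrable equations on quad-graphs. The consistency approach,
\emph{Commun. Math. Phys.} 233 (2003), 513--543.

\bibitem{BH} S. Butler and M. Hay, Simple identification of fake Lax pairs,
arXiv:1311.2406.

\bibitem{CC} S. Cantat and Y. de Cornulier, Commensurating actions of birational
groups and groups of pseudo-automorphisms, \emph{J. \'Ec. polytech. Math.} 6
(2019), 767--809.

\bibitem{GH} T.~J. Grant and P.~E. Hydon, Characteristics of conservation laws
for difference equations, arXiv:1212.4083.

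\bibitem{HY} I. Habibullin and M. Yangubaeva, Formal diagonalization of the
discrete Lax operators and construction of conserved densities and symmetries for
dynamical systems, arXiv:1305.7042.

\bibitem{HV} J. Hietarinta and C. Viallet, Weak Lax pairs for lattice equations,
arXiv:1105.3329.

\bibitem{Hy} P.~E. Hydon, Conservation laws of partial difference equations with
two independent variables, \emph{J. Phys. A} 34 (2001), 10347--10355.

\bibitem{Ig} S. Igonin, The gauge action on semi-discrete Lax representations,
its invariants, and Lax-Miura type constructions, arXiv:2604.20830.

\bibitem{Mi} A.~V. Mikhailov, Formal diagonalisation of Lax-Darboux schemes,
arXiv:1512.07664.

\bibitem{MWX} A.~V. Mikhailov, J.~P. Wang and P. Xenitidis, Recursion operators,
conservation laws and integrability conditions for difference equations,
arXiv:1004.5346.

\bibitem{MGK} R.~M. Miura, C.~S. Gardner and M.~D. Kruskal, Korteweg-de Vries
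equation and generalizations. II. Existence of conservation laws and constants of
motion, \emph{J. Math. Phys.} 9 (1968), 1204--1209.

\bibitem{NRGO} F.~W. Nijhoff, A. Ramani, B. Grammaticos and Y. Ohta, On discrete
Painlev\'e equations associated with the lattice KdV systems and the Painlev\'e
VI equation, \emph{Stud. Appl. Math.} 106 (2001), 261--314.

\bibitem{Ra} A.~G. Rasin, Infinitely many symmetries and conservation laws for
quad-graph equations via the Gardner method, arXiv:1001.0724.

\bibitem{RH} O.~G. Rasin and P.~E. Hydon, Conservation laws for integrable
difference equations, \emph{J. Phys. A} 40 (2007), 12763--12773.

\bibitem{RS} A.~G. Rasin and J. Schiff, Infinitely many conservation laws for the
discrete KdV equation, arXiv:0901.0390.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem{Xe} P. Xenitidis, Symmetries and conservation laws of the ABS equations
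and corresponding differential-difference equations of Volterra type,
\emph{J. Phys. A} 44 (2011), 435201.

\bibitem{ZCS} D.-J. Zhang, J.-W. Cheng and Y.-Y. Sun, Deriving conservation laws
for ABS lattice equations from Lax pairs, arXiv:1210.3454.

\end{thebibliography}
\end{document}
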